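# Mod $p$ Betti numbers of tame abelian covers in characteristic $p$

Claude

*Autonomous unpublished manuscript*

## Introduction

Let $X$ be a normal projective variety over an algebraically closed field $k$, and let $X_N\to X$ be a family of abelian covers with groups $(\mathbb Z/N)^s$. The problem of describing the Betti numbers of $X_N$ as functions of $N$ goes back to Zariski [Z]. The answer proposed by Sarnak is that they are polynomials in $N$ with periodic coefficients. There is a theory in three cases:

- $k=\mathbb C$ (Hironaka [H], 1992; Sarnak–Adams [SA], 1994; Budur [Bu], 2009);
- $k$ has characteristic $p$, the coefficients are $\ell$-adic and $N$ is a power of $\ell\neq p$ (the structure theorem for jump loci of Esnault–Kerz [EK], 2021);
- $k$ has characteristic $p$, the coefficients are $\mathbb Z/p$, $X$ is a curve and $N$ is a power of $p$ (the Deuring–Shafarevich formula; Wan [Wn], 2019).

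This paper concerns coefficients $\mathbb Z/p$ in characteristic $p$, with $N$ prime to $p$.

Put $b_i(Y)=\dim_{\mathbb F_p}H^i_{\text{ét}}(Y,\mathbb Z/p)$. For a smooth curve, $b_1$ is the $p$-rank, which is not determined by the ramification of a tame cover. Raynaud's theta divisor [R] gives its leading term for the maximal abelian étale cover of exponent $N$ of a curve. Tamagawa [T] found the leading term for the maximal abelian cover of exponent $N=p^n-1$ of a punctured curve. Bouw [Bw] studied an upper bound and the cases in which it is attained. I know of no general result for the cyclic covers $y^N=f$ of a given curve, and of no general exact formula along a $\mathbb Z_\ell$-tower.

Let $f_1,\dots,f_s\in k(X)^\times$, with $s\ge1$. For $N$ prime to $p$, let $X_N$ be the normalization of $X$ in the algebra $k(X)[y_1,\dots,y_s]/(y_j^N-f_j)$.

**Theorem A.** *For each $i$ there is an integer $\beta\ge0$ with the following properties.*

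1. *For some $\delta>0$ one has $b_i(X_N)=\beta N^s+O(N^{s-\delta})$, as $N$ runs through all integers prime to $p$.*
2. *Let $S$ be a finite set of primes different from $p$. There are finitely many triples of integers $(a_\nu,m_\nu,d_\nu)$, with $m_\nu\ge1$ and $0\le d_\nu<s$, such that*
$$b_i(X_N)=\beta N^s+\sum_{m_\nu\mid N}a_\nu N^{d_\nu}$$
*for every $N$ whose prime factors lie in $S$. In particular, for large $n$, $b_i(X_{\ell^n})$ is a polynomial in $\ell^n$ with integer coefficients, and its coefficient of degree $s$ is independent of $\ell$.*
3. *The series $\sum_{n\ge1}b_i(X_{p^n-1})\,z^n$ is a rational function.*

The set $S$ cannot be dispensed with. Polynomial periodicity over all $N$ already fails for cyclic covers of the line with four branch points (4.3.1).

For étale covers, let $A=\operatorname{Pic}^0(X)_{\rm red}$, an abelian variety of dimension $g$. Let $X^{(N)}\to X$ be the abelian étale cover of degree $N^{2g}$ attached to $A[N]$.

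**Theorem B.** *For each $i$ there is an integer $\beta'\ge0$ with the following properties.*

1. *One has $b_i(X^{(N)})=\beta'N^{2g}+O(N^{2g-1})$, as $N$ runs through all integers prime to $p$.*
2. *Assertion 2 of Theorem A holds for $X^{(N)}$, with $\beta'$ and $2g$ in place of $\beta$ and $s$.*
3. *Let $(Y_n)$ be any connected étale $\mathbb Z_\ell^s$-tower over $X$, with $\ell\ne p$. For large $n$, $b_i(Y_n)$ is a polynomial in $\ell^n$ with integer coefficients.*

These two theorems do not cover all tame abelian towers. I do not settle the case of towers that mix an infinitely ramified direction with an infinite étale direction. The obstacle is explained in 4.3.2.

In both theorems, $b_i$ is a sum over the characters $\xi$ of the cover. The term attached to $\xi$ is the rank of a long product of Frobenius maps, taken along the orbit $\xi,p\xi,p^2\xi,\dots$. The lengths of these orbits are unbounded, so semicontinuity alone does not control this rank.

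For Kummer covers we let $\xi$ vary in a real torus. The product is then governed by the digits of $\xi$ in base $p$. A string of digits whose product has the least possible rank imposes that rank on every orbit in which it occurs. It remains to locate the orbits that avoid the string. Those of $S$-primary points lie in finitely many translates of proper subtori. This use of the digits of fractions with denominator $\ell^n$ is in the tradition of Korobov [K], Washington [Wa] and Ferrero–Washington [FW]. Assertion 3 rests on Derksen's automaton construction [D].

For étale covers we let $\xi$ vary in $A$. The rank is constant on the orbits that avoid a single proper closed subset. The $S$-primary points of that subset are controlled by an argument of Boxall [Bx].

**Conventions.**

- The field $k$ is algebraically closed of characteristic $p>0$. The variety $X$ is integral, normal and projective. The degree $i$ is fixed.
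- The letter $S$ denotes a nonempty finite set of primes different from $p$. An *$S$-integer* is a positive integer whose prime factors lie in $S$.
- If $C$ is a subset of an abelian group, $C[N]$ is the set of its elements killed by $N$, and $C[S^\infty]$ is the union of the $C[N]$ over all $S$-integers $N$.
- Algebraic groups are identified with their groups of $k$-points.

# Chapter 1. Frobenius families

Let $G$ be an abelian group.

## 1.1 Stable rank

**1.1.1 Definition.** A *Frobenius family* on $G$ consists of finite-dimensional $k$-vector spaces $V_\xi$, for $\xi\in G$, and $p$-linear maps $F:V_\xi\to V_{p\xi}$. We put
$$\rho_n(\xi)=\dim_kF^n(V_\xi),\qquad \gamma(\xi)=\min_{n\ge0}\rho_n(\xi).$$

**1.1.2** Since $k$ is perfect, $F^n(V_\xi)$ is a vector subspace of $V_{p^n\xi}$. One has
$$\rho_{n+1}(\xi)\le\min\big(\rho_n(\xi),\rho_n(p\xi)\big).$$
These numbers do not change if the maps $F$ are multiplied by nonzero scalars.

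**1.1.3 Lemma.** *Let $\xi\in G$.*

1. *If $\xi$ has finite order prime to $p$, then $\gamma(p\xi)=\gamma(\xi)$.*
2. *If $m$ and $r$ are such that $\rho_m(p^j\xi)=\rho_{m+1}(p^j\xi)=r$ for all $j\ge0$, then $\gamma(\xi)=r$.*

*Proof.* 1. By 1.1.2 the sequence $\gamma(p^j\xi)$ is nondecreasing. It is also periodic, hence constant.

2. Put $I_j=F^m(V_{p^j\xi})$. Then $F(I_j)\subset I_{j+1}$, and both spaces have dimension $r$. So $F^{m+j}(V_\xi)=I_j$ for all $j$. ∎

**1.1.4 Lemma.** *Let $Y$ be a proper $k$-scheme, and let $\Delta\subset G$ be a finite subgroup of order prime to $p$. Suppose that $H^i(Y,\mathcal O_Y)=\bigoplus_{\xi\in\Delta}V_\xi$, with the absolute Frobenius inducing the maps $F$ up to nonzero scalars. Then*
$$b_i(Y)=\sum_{\xi\in\Delta}\gamma(\xi).$$

*Proof.* Let $F$ be a $p$-linear endomorphism of a finite-dimensional $k$-vector space $V$. Then $F-1$ is surjective, and $\dim_{\mathbb F_p}\ker(F-1)=\dim_kF^nV$ for large $n$ ([Mu], §14). The Artin–Schreier sequence therefore gives $b_i(Y)=\dim_kF^nH^i(Y,\mathcal O_Y)$ for large $n$.

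Multiplication by $p$ permutes $\Delta$. So the spaces $F^n(V_\xi)$ lie in distinct summands, and their dimensions add. ∎

## 1.2 Special subsets

In this section $G$ is either a real torus $(\mathbb R/\mathbb Z)^s$ or an abelian variety over $k$. Its closed connected subgroups are accordingly its subtori or its abelian subvarieties.

**1.2.1 Definition.** A *special subset* of $G$ is a coset $C=\xi_0+H$, where $H$ is a closed connected subgroup and $\xi_0\in G[S^\infty]$. We put $d(C)=\dim H$ for a real torus, and $d(C)=2\dim H$ for an abelian variety.

**1.2.2** The group $H[S^\infty]$ is isomorphic to $\bigoplus_{\ell\in S}(\mathbb Q_\ell/\mathbb Z_\ell)^{d(C)}$, and is in particular divisible. Let $m$ be the order of $\xi_0$ modulo $H$, and let $N$ be an $S$-integer. Then $C[N]$ has $N^{d(C)}$ elements if $m\mid N$, and is empty otherwise.

**1.2.3 Lemma.** *Let $\gamma:G[S^\infty]\to\mathbb Z$ be a function with the following property:*

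$(*)$ *For every special subset $C$ there is an integer $\beta(C)$ such that $\gamma=\beta(C)$ on $C[S^\infty]$, outside finitely many special subsets of smaller dimension.*

*Then there are finitely many special subsets $C_\nu\neq G$ and integers $a_\nu$ such that*
$$\gamma=\beta(G)+\sum_\nu a_\nu\mathbf 1_{C_\nu}\quad\text{on }G[S^\infty].$$

*Proof.* A nonempty finite intersection of special subsets is a coset of a closed subgroup. It is therefore a finite disjoint union of cosets of a closed connected subgroup, and those which contain an $S$-primary point are special.

We show by induction on $\dim C$ that, on $G[S^\infty]$, the function $(\gamma-\beta(C))\mathbf 1_C$ is an integral combination of indicator functions of special subsets of smaller dimension. Let $Z$ be the intersection of $C$ with the union of the exceptional subsets in $(*)$. The function in question equals $(\gamma-\beta(C))\mathbf 1_Z$.

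By inclusion–exclusion, $\mathbf 1_Z$ agrees on $G[S^\infty]$ with an integral combination of functions $\mathbf 1_{C'}$, where $C'$ is special and $\dim C'<\dim C$. Write
$$(\gamma-\beta(C))\mathbf 1_{C'}=(\gamma-\beta(C'))\mathbf 1_{C'}+(\beta(C')-\beta(C))\mathbf 1_{C'},$$
and apply the induction hypothesis to the first term. The case $C=G$ is the lemma. ∎

# Chapter 2. Kummer covers

Let $f_1,\dots,f_s\in k(X)^\times$, and put $\mathbb T=(\mathbb R/\mathbb Z)^s$.

## 2.1 The Frobenius family on the real torus

**2.1.1 Notation.** Let $\mathcal E$ be the finite set of prime divisors occurring in some $\operatorname{div}f_j$. For $E\in\mathcal E$ and $\alpha\in\mathbb R^s$, put
$$\lambda_E(\alpha)=\sum_j\alpha_j\operatorname{ord}_E(f_j),\qquad \mathcal L_\alpha=\mathcal O_X\Big(\sum_E\lfloor\lambda_E(\alpha)\rfloor E\Big).$$
Each $\lambda_E$ is a nonzero integral linear form, which we also regard as a character $\mathbb T\to\mathbb R/\mathbb Z$. The sheaf $\mathcal L_\alpha$ is coherent. Its local sections are the rational functions $u$ such that $\operatorname{div}u+\sum\alpha_j\operatorname{div}f_j\ge0$. We write $f^d=\prod f_j^{d_j}$ for $d\in\mathbb Z^s$.

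**2.1.2** Represent the points of $\mathbb T$ by elements $\alpha\in[0,1)^s$, and put $V_\alpha=H^i(X,\mathcal L_\alpha)$. Write $p\alpha=d+\alpha'$, with $d\in\{0,\dots,p-1\}^s$ and $\alpha'\in[0,1)^s$. The map
$$\mathcal L_\alpha\longrightarrow\mathcal L_{\alpha'},\qquad u\longmapsto u^pf^d$$
induces $F:V_\alpha\to V_{\alpha'}$. This defines a Frobenius family on $\mathbb T$. Only finitely many sheaves occur, so the dimensions of the $V_\alpha$ are bounded.

For $m\in\mathbb Z^s$, multiplication by $f^{-m}$ identifies $\mathcal L_\alpha$ with $\mathcal L_{\alpha+m}$. Hence, for any lift $\tilde\alpha\in\mathbb R^s$ of $\alpha$, the number $\rho_n(\alpha)$ is the rank of the map
$$H^i(X,\mathcal L_{\tilde\alpha})\to H^i(X,\mathcal L_{p^n\tilde\alpha})$$
induced by $u\mapsto u^{p^n}$. It depends only on the integers $\lfloor\lambda_E(\tilde\alpha)\rfloor$ and $\lfloor p^n\lambda_E(\tilde\alpha)\rfloor$.

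**2.1.3 Lemma.** *For $N$ prime to $p$, one has $b_i(X_N)=\sum_{\alpha\in\mathbb T[N]}\gamma(\alpha)$.*

*Proof.* Let $\pi:X_N\to X$ be the structure map, which is finite. The action of $\mu_N^s$ splits $\pi_*\mathcal O_{X_N}$ into eigensheaves.

Let $u\in k(X)$ and $0\le a_j<N$. The element $uy^a$ is integral over an open subset of $X$ if and only if its $N$-th power $u^Nf^a$ is regular there, because $X$ is normal. Thus
$$\pi_*\mathcal O_{X_N}=\bigoplus_a\mathcal L_{a/N}\,y^a.$$
If $pa=Nd+a'$, then $(uy^a)^p=u^pf^dy^{a'}$. We conclude by 1.1.4. ∎

## 2.2 The minimal rank on a special subset

Let $C=\alpha_0+H$ be a special subset of $\mathbb T$.

**2.2.1 Definition.** A point $\alpha\in C$ is *regular* (relative to $C$) if $\lambda_E(p^n\alpha)\ne0$ in $\mathbb R/\mathbb Z$ for all $n\ge0$ and all $E$ such that $\lambda_E$ is nontrivial on $H$. We put
$$\beta(C)=\min\{\rho_n(\alpha)\mid n\ge0,\ \alpha\in C\text{ regular}\}.$$

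**2.2.2** The nonregular points have measure zero in $C$, so $\beta(C)$ is defined. For a point of finite order prime to $p$, the condition for $n=0$ implies the condition for all $n$. The integer $\beta(\mathbb T)$ does not involve $S$.

**2.2.3 Proposition.** *There is a nonempty open subset $W\subset C$ with the following property. If $\alpha\in C$ is regular of finite order prime to $p$, and $p^j\alpha\in W$ for some $j\geq 0$, then $\gamma(\alpha)=\beta(C)$.*

*Proof.* Choose a regular point $\alpha_1$ and an integer $n_1$ with $\rho_{n_1}(\alpha_1)=\beta(C)$. Lift a neighbourhood of $\alpha_1$ in $C$ to an affine subspace of $\mathbb R^s$.

The forms $\lambda_E$ that are trivial on $H$ are constant on this subspace. For the others, neither $\lambda_E$ nor $p^{n_1}\lambda_E$ takes an integer value at the lift of $\alpha_1$. By 2.1.2, $\rho_{n_1}$ is therefore equal to $\beta(C)$ on an open neighbourhood $W$ of $\alpha_1$.

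Let $\alpha$ be as in the statement. Since $\alpha$ is regular, $\gamma(\alpha)\ge\beta(C)$. By 1.1.3,
$$\gamma(\alpha)=\gamma(p^j\alpha)\le\rho_{n_1}(p^j\alpha)=\beta(C).\qquad∎$$

## 2.3 Orbits avoiding an open set

**2.3.1 Lemma.** *Let $C=\alpha_0+H$ be special, and let $W\subset C$ be nonempty and open. The points $\alpha\in C[S^\infty]$ such that $p^j\alpha\notin W$ for all $j\ge0$ lie in finitely many special subsets of smaller dimension.*

*Proof.* Choose a power $q>1$ of $p$ such that $q\alpha_0=\alpha_0$ and $q\equiv1\pmod{\ell^2}$ for all $\ell\in S$. Let $M$ be the largest $S$-integer dividing $q-1$.

For $\ell\in S$ one has $v_\ell(q^j-1)=v_\ell(M)+v_\ell(j)$. So if $N$ is an $S$-integer divisible by $M$, then $q$ has order $N/M$ modulo $N$. Its powers are thus exactly the classes congruent to $1$ modulo $M$. Consequently, for $h\in H[S^\infty]$,
$$\{q^j(\alpha_0+h)\mid j\ge0\}=\alpha_0+h+\mathbb Z\cdot Mh.$$

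Choose a continuous function $\psi\ge0$ on $H$, of mean $1$, supported in $W-\alpha_0$. Choose a real trigonometric polynomial $\Phi$ on $H$ within $1/4$ of $\psi-1/2$. Then $\Phi$ has positive mean, and is negative outside $W-\alpha_0$. Let $\Lambda$ be the finite set of nontrivial characters $H\to\mathbb R/\mathbb Z$ occurring in $\Phi$.

Suppose that $\lambda(Mh)\ne0$ for all $\lambda\in\Lambda$. The average of $\Phi$ over the finite set $h+\mathbb Z\cdot Mh$ is then the mean of $\Phi$. It is positive, so the orbit of $\alpha_0+h$ meets $W$.

The exceptional points therefore lie in the sets $\alpha_0+\ker(M\lambda)$, for $\lambda\in\Lambda$. Each of these is a finite union of cosets of a subtorus of codimension one in $H$. ∎

**2.3.2 Corollary.** *The function $\gamma$ on $\mathbb T[S^\infty]$ satisfies $(*)$, with the integers $\beta(C)$ of 2.2.1.*

*Proof.* By 2.2.2, the nonregular points of $C[S^\infty]$ lie in finitely many special subsets of smaller dimension. Apply 2.2.3 and 2.3.1 to the others. ∎

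**2.3.3 Lemma.** *Let $W\subset\mathbb T$ be nonempty and open. There is $\delta>0$ such that the number of $\alpha\in\mathbb T[N]$ with $p^j\alpha\notin W$ for all $j\ge0$ is $O(N^{s-\delta})$.*

*Proof.* For some power $Q>1$ of $p$, the set $W$ contains one of the $Q^s$ standard half-open cubes of side $1/Q$. The points $\alpha$ such that $Q^j\alpha$ avoids this cube for $0\le j<J$ form a union of $(Q^s-1)^J$ half-open cubes of side $Q^{-J}$.

Take $J$ with $Q^J\le N<Q^{J+1}$. Each of these cubes contains at most $Q^s$ points of $\mathbb T[N]$. It suffices to define $\delta$ by $Q^s-1=Q^{s-\delta}$. ∎

## 2.4 The graph of carries

**2.4.1** Choose $B$ such that $|\lfloor\lambda_E(\alpha)\rfloor|\le B$ for all $E$ and all $\alpha\in[0,1)^s$. Write $\lambda=(\lambda_E)_E$. We define a finite directed graph as follows.

- Its vertices are the $c\in\mathbb Z^{\mathcal E}$ with $|c_E|\le B$ for all $E$.
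- An edge from $c$ to $c'$ is a pair $(d,\varepsilon)\in\{0,\dots,p-1\}^s\times\{0,\dots,p-1\}^{\mathcal E}$ such that
$$\lambda(d)+c'=pc+\varepsilon.$$

To the vertex $c$ we attach the space $H^i(X,\mathcal O_X(\sum c_EE))$. To the edge $(d,\varepsilon)$ we attach the $p$-linear map induced by $u\mapsto u^pf^d$. The *rank* of a path is the rank of the composite of its maps.

A closed path, with a given starting point, is *proper* if no coordinate of $(d,\varepsilon)$ equals $p-1$ on all of its edges.

**2.4.2 Lemma.** *Let $h\ge1$ bound the dimensions of the spaces attached to the vertices. For $n\ge1$ there is a bijection $\alpha\mapsto w_\alpha$ from $\mathbb T[p^n-1]$ onto the set of proper closed paths of length $n$, such that $\gamma(\alpha)$ is the rank of the $h$-fold repetition $w_\alpha^h$.*

*Proof.* Let $\alpha^{(j)}\in[0,1)^s$ represent $p^j\alpha$. Put
$$c^{(j)}=\lfloor\lambda(\alpha^{(j)})\rfloor,\qquad d^{(j)}=p\alpha^{(j-1)}-\alpha^{(j)},\qquad \varepsilon^{(j)}=\lambda(d^{(j)})+c^{(j)}-pc^{(j-1)}.$$
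The $d^{(j)}$ are the digits of $\alpha^{(0)}$, and the $\varepsilon^{(j)}$ are the digits of $\lambda(\alpha^{(0)})-c^{(0)}$. All these digit sequences have period $n$ and represent numbers in $[0,1)$. They define a proper closed path $w_\alpha$.

Conversely, extend a proper closed path periodically, and put $\alpha=\sum_{j\ge1}d^{(j)}p^{-j}$. Summing the edge relations gives
$$\lambda(\alpha)=c^{(0)}+\sum_{j\ge1}\varepsilon^{(j)}p^{-j}.$$
Properness shows that $\alpha\in[0,1)^s$ and $c^{(0)}=\lfloor\lambda(\alpha)\rfloor$. The same holds for each shift of the path, so the path is $w_\alpha$.

The composite along $w_\alpha$ is the semilinear endomorphism $F^n$ of $V_\alpha$. The images of its powers stabilize after at most $h$ steps. ∎

The next lemma is an instance of Derksen's construction [D]. We give the proof in the form needed here.

**2.4.3 Lemma.** *For each $r\ge1$, the paths of rank less than $r$ form a regular language.*

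*Proof.* Passing to $r$-th exterior powers, we must recognize the paths whose composite is zero.

The finitely many maps are defined over a finitely generated subfield of $k$. This subfield is a finite extension of some $K=\mathbb F_p(t_1,\dots,t_m)$. By restriction of scalars we may suppose that the spaces are $K$-vector spaces. The map attached to an edge $e$ then has the form $x\mapsto M_ex^{(p)}$, where $x^{(p)}$ is the vector of $p$-th powers of the coordinates. After multiplying by nonzero scalars, the entries of all the $M_e$ are polynomials of total degree at most some integer $D$.

Every $z\in K$ is uniquely of the form $\sum_at^a\pi_a(z)^p$, with $a\in\{0,\dots,p-1\}^m$. For a row vector $u$ and a column vector $x$ over $K$, it follows that
$$uM_ex^{(p)}=0\iff\pi_a(uM_e)\,x=0\ \text{ for all }a.$$
If the entries of $u$ are polynomials of degree at most $D$, those of $\pi_a(uM_e)$ have degree at most $2D/p\le D$. There are finitely many such vectors.

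Now read a path backwards. A state consists of a vertex and a set $\Sigma$ of such row vectors on its space. Begin with the coordinate forms at the last vertex. On crossing $e$, replace $\Sigma$ by the set of all $\pi_a(uM_e)$ with $u\in\Sigma$. By the equivalence above, the composite is zero exactly when the final set is contained in $\{0\}$.

This is a finite automaton, and regular languages are stable under reversal. ∎

# Chapter 3. Étale covers

Let $A=\operatorname{Pic}^0(X)_{\rm red}$. Since $X$ is normal and projective, $A$ is an abelian variety.

## 3.1 The Frobenius family on the Picard variety

**3.1.1** For $\xi\in A$, choose a line bundle $L_\xi$ in the class $\xi$ and an isomorphism $L_\xi^{\otimes p}\simeq L_{p\xi}$. The spaces $V_\xi=H^i(X,L_\xi)$ and the $p$-th power maps form a Frobenius family on $A$.

Let $Y\to X$ be a connected abelian étale cover of degree prime to $p$. Its eigensheaves are line bundles, and they identify the character group with a finite subgroup $\Delta\subset\operatorname{Pic}(X)$. If $\Delta\subset A$, then 1.1.4 gives
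$$b_i(Y)=\sum_{\xi\in\Delta}\gamma(\xi).$$
The dimensions of the $V_\xi$ are bounded, by semicontinuity.

**3.1.2 Lemma.** *On each irreducible closed subvariety $C\subset A$, each function $\rho_n$ is constant on a dense open subset.*

*Proof.* Let $\mathcal P$ be a Poincaré bundle on $X\times C$, and let $\operatorname{pr}$ be the projection to $C$. Over a dense open subset of $C$, all higher direct images of $\mathcal P$ and of $\mathcal P^{\otimes p^n}$ are free and commute with base change.

Raising to the power $p^n$ induces a $p^n$-linear map $R^i\operatorname{pr}_*\mathcal P\to R^i\operatorname{pr}_*\mathcal P^{\otimes p^n}$, compatible with restriction to the fibres. On this open subset, $\rho_n$ is therefore the rank of a matrix of regular functions. ∎

**3.1.3 Proposition.** *Let $C\subset A$ be special. There are an integer $\beta(C)\ge0$ and a closed subset $Z\subset A$ with $\dim Z<\dim C$, possibly empty, with the following property. If $\xi\in C$ and $p^j\xi\notin Z$ for all $j\ge0$, then $\gamma(\xi)=\beta(C)$.*

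*Proof.* The special subsets $C_j=p^jC$ form a periodic sequence, and multiplication by $p$ maps $C_j$ onto $C_{j+1}$. Let $r_n(j)$ be the generic value of $\rho_n$ on $C_j$. By 1.1.2,
$$r_{n+1}(j)\le\min\big(r_n(j),r_n(j+1)\big).$$
So $r_n(j)$ has a limit as $n\to\infty$. This limit is nondecreasing and periodic in $j$, hence equal to a constant $\beta(C)$.

Choose $m$ with $r_m(j)=r_{m+1}(j)=\beta(C)$ for all $j$. Let $Z$ be the closure of the set of points of $\bigcup_jC_j$ at which $\rho_m$ or $\rho_{m+1}$ differs from $\beta(C)$. We conclude by 3.1.2 and 1.1.3. ∎

## 3.2 Torsion points on subvarieties

**3.2.1 Lemma** (cf. Boxall [Bx]). *Let $Z\subset A$ be closed. Then $Z[S^\infty]$ lies in a finite union of special subsets contained in $Z$.*

*Proof.* Replace $Z$ by an irreducible component of the closure of $Z[S^\infty]$. We must show that $Z$ is a coset. After dividing $A$ by the reduced stabilizer of $Z$, we may assume that no nonzero point of $A$ stabilizes $Z$. We must then show that $Z$ is a point.

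Choose a finitely generated subfield $K\subset k$ over which $A$, $Z$ and all points of $A[\ell^2]$, for $\ell\in S$, are defined. The group $A(K)[S^\infty]$ is finite, since it injects into the group of points of a good specialization over a finite field.

Let $x\in Z[S^\infty]$ be not rational over $K$. Choose $\sigma\in\operatorname{Gal}(K^{\rm sep}/K)$ with $\sigma x\ne x$. For $\ell\in S$, the element $\sigma$ acts on $T_\ell A$ as $1$ modulo $\ell^2$. Hence, for $\ell'\in S$, the operator $1+\sigma+\dots+\sigma^{\ell'-1}$ acts on $A[S^\infty]$ as $\ell'$ times an automorphism. If $\ell'$ divides the order of $\sigma x-x$, replacing $\sigma$ by $\sigma^{\ell'}$ divides this order by $\ell'$.

We may thus suppose that $a=\sigma x-x$ has prime order, belonging to $S$. Then $x\in Z\cap(Z-a)$. There are finitely many such $a$, and each $Z\cap(Z-a)$ is a proper closed subset of $Z$. Since $Z[S^\infty]$ is dense, the finite set $Z\cap A(K)[S^\infty]$ must be dense in $Z$. ∎

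**3.2.2 Corollary.** *The function $\gamma$ on $A[S^\infty]$ satisfies $(*)$, with the integers $\beta(C)$ of 3.1.3.*

*Proof.* Take $Z$ as in 3.1.3, and cover $Z[S^\infty]$ by finitely many special subsets $C'\subset Z$. The sets $p^jC'$ are special, finite in number, and of dimension less than $\dim C$. The orbit of an $S$-primary point is periodic. If it meets $Z$, the point itself therefore lies in one of the $p^jC'$. ∎

**3.2.3 Lemma.** *If $Z\subset A$ is closed of dimension $e$, then $Z[N]$ has $O(N^{2e})$ elements.*

*Proof.* We may suppose $Z$ irreducible. Let $\mathcal M$ be a symmetric very ample line bundle on $A$. The finite set $A[N]$ is the base locus of a linear system of sections of $[N]^*\mathcal M\simeq\mathcal M^{\otimes N^2}$. So $e$ general members of this system meet $Z$ in a finite set containing $Z[N]$. This set has at most $N^{2e}\deg_{\mathcal M}Z$ elements. ∎

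# Chapter 4. The growth formulas

## 4.1 Proof of Theorem A

Put $\beta=\beta(\mathbb T)$.

**4.1.1** Each $\lambda_E$ vanishes at $O(N^{s-1})$ points of $\mathbb T[N]$. By 2.2.2, 2.2.3 and 2.3.3, one has $\gamma=\beta$ on $\mathbb T[N]$ with $O(N^{s-\delta})$ exceptions, for some $0<\delta\le1$. As $\gamma$ is bounded, assertion 1 follows from 2.1.3.

**4.1.2** By 2.3.2 and 1.2.3, one has $\gamma=\beta+\sum a_\nu\mathbf 1_{C_\nu}$ on $\mathbb T[S^\infty]$, with $d(C_\nu)<s$. Sum this identity over $\mathbb T[N]$ and apply 1.2.2. This gives assertion 2.

**4.1.3** If $L$ is a regular language and $h$ is fixed, then $\{w\mid w^h\in L\}$ is regular, since any finite monoid recognizing $L$ also recognizes it. The proper closed paths form a regular language as well.

By 2.4.2 and 2.4.3, for each $r\geq1$ the paths $w_\alpha$ with $\gamma(\alpha)\ge r$ therefore form a regular language $L_r$. By 2.1.3,
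$$b_i(X_{p^n-1})=\sum_{r=1}^h\#\{w\in L_r\mid w\text{ has length }n\}.$$
The generating series of a regular language is rational. This gives assertion 3. ∎

## 4.2 Proof of Theorem B

Apply 3.1.3 to $C=A$, and put $\beta'=\beta(A)$.

**4.2.1** By 3.2.3, $Z[N]$ has $O(N^{2g-2})$ elements. Multiplication by $p$ permutes $A[N]$, and its orbits have at most $N$ elements. So $\gamma=\beta'$ on $A[N]$ with $O(N^{2g-1})$ exceptions. With 3.1.1, this gives assertion 1.

**4.2.2** By 3.2.2 and 1.2.3, one has $\gamma=\beta'+\sum a_\nu\mathbf 1_{C_\nu}$ on $A[S^\infty]$, with $d(C_\nu)<2g$. Summing over $A[N]$ gives assertion 2.

**4.2.3** The tower $(Y_n)$ corresponds to a subgroup $\Delta\simeq(\mathbb Q_\ell/\mathbb Z_\ell)^s$ of $\operatorname{Pic}(X)$, with $Y_n$ corresponding to $\Delta[\ell^n]$. The Néron–Severi group is finitely generated and $\Delta$ is divisible, so $\Delta\subset A$.

Take $S=\{\ell\}$ in 4.2.2. Each $C_\nu\cap\Delta$ is empty or is a coset of a subgroup of $\Delta$. It is thus a finite disjoint union of cosets of a group $(\mathbb Q_\ell/\mathbb Z_\ell)^d$. For large $n$, each such coset contains exactly $\ell^{nd}$ points killed by $\ell^n$. Summing $\gamma$ over $\Delta[\ell^n]$ gives assertion 3. ∎

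## 4.3 Complements

**4.3.1 Example.** Let $X=\mathbb P^1$ and $f=(x-1)(x-\mu)/x$, with $\mu\ne0,1$. The curve $X_N$ has genus $N-1$.

For $0<\alpha<1$ one has $\mathcal L_\alpha=\mathcal O(-[0]-[\infty])$. Its $H^1$ is the line
$$k[x,x^{-1}]\big/\big(xk[x]+x^{-1}k[x^{-1}]\big).$$
The digit $d$ sends the class of $1$ to the constant term of $f^d$, which is $(-1)^dP_d(\mu)$, where
$$P_d(\mu)=\sum_j\binom dj^2\mu^j.$$
So the $p$-rank of $X_N$ is the number of integers $0<a<N$ such that $P_d(\mu)\neq0$ for every digit $d$ of $a/N$ in base $p$.

If $P_0(\mu)\cdots P_{p-1}(\mu)\ne0$, then every $X_N$ is ordinary and $\beta=1$. Otherwise $\beta=0$. In particular $\beta$ is not determined by the ramification.

Now take $p$ odd and $\mu=-1$. Then $P_d(-1)=0$ for odd $d$, while $P_d(-1)=\pm\binom d{d/2}\ne0$ for even $d<p$. Hence
$$b_1(X_{p^n-1})=\Big(\frac{p+1}2\Big)^n-2.$$
This is unbounded and is $o(p^n)$. So $N\mapsto b_1(X_N)$ is not a polynomial with periodic coefficients on the integers prime to $p$, and one cannot take $\delta=1$ in Theorem A.

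**4.3.2 Remark.** For a general tame abelian tower, a character has both a real coordinate and a coordinate in the Picard scheme. Each string of digits then defines its own degeneracy locus in the Picard scheme. The argument of 2.2.3 does not bound the rank from below on these loci. Lemma 3.2.1 controls only finitely many of them at a time. The methods above therefore leave this mixed case open.
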